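\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,slashed,cite}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\im}{\mathrm{Im}}
\newcommand{\re}{\mathrm{Re}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}
\title{\Large\bf Low-energy theorems for triple-product asymmetries\\
in the radiative two-pion tau decay}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive triple-product asymmetries of the $\tau^-\to\pi^-\pi^0\gamma\nu_\tau$
decay without a model for the structure-dependent form factors. We first
construct a counting asymmetry whose numerator is given in closed form by
$\im[F_V(t)^*F_V(u)]$, where $F_V$ is the pion vector form factor and $t,u$ are
the squared $\pi\pi$ and $\pi\pi\gamma$ masses. The remainder obeys an explicit
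bound of second order in the photon energy, and refined weights push it to any
order. This gives a nonzero, parameter-free T-odd effect and a direct probe of
the phase of $F_V$. We then show that the conventional asymmetry $A_\xi$ depends,
for soft photons, on only two further real functions, both measurable. One of
them equals the gyromagnetic ratio $g_\rho$ of the $\rho$ meson at the $\rho$
pole. In the resonance region $A_\xi$ is proportional to $g_\rho-0.50$ at leading
order in the width.
\end{abstract}

\section{Introduction}

Triple products of momenta give access to CP violation in four-body decays
without any polarization measurement. They are also generated by CP-conserving
final-state interactions. In $K_{l3\gamma}$ decays this background is of order
$10^{-4}$ and mostly electromagnetic~\cite{Braguta,Muller}. In $\tau$ decays
the strong phases are large, and the T-odd distributions become a subject of
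hadron physics in their own right.

Chen, Duan and Guo~\cite{CDG} studied the triple-product asymmetry $A_\xi$ of
$\tau^-\to\pi^-\pi^0\gamma\nu_\tau$ in resonance chiral theory and found it to be
nonzero. Their values lie between $0.9\%$ and $2.4\%$. At a fixed photon energy
cut they vary with the resonance couplings by up to a factor of about two, since
eight structure-dependent (SD) form factors have to be modeled. Other studies of
this channel, including the recent ones, concentrate on rates and on the
radiative correction needed for the muon $g-2$~\cite{CEN,Miranda,CCHH,Esparza}.
To our knowledge the T-odd distribution has so far been evaluated only in models.

The usual soft-photon theorem does not help here. It fixes the terms of order
$k^{-2}$ and $k^{-1}$ in the unpolarized rate~\cite{Low,BK}, and these are T-even.
The T-odd part starts at order $k^0$, where the SD form factors already enter.
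We show that model-independent results exist nevertheless. The first is
Eq.~\eqref{eq.main} with the bound~\eqref{eq.bound}. It predicts a nonzero
triple-product asymmetry from $F_V$ alone, for arbitrary regular SD form factors.
The second is Eq.~\eqref{eq.N0} with Eq.~\eqref{eq.gpole}. It gives $A_\xi$ itself
in closed form for soft photons and identifies its dominant hadronic input as the
magnetic moment of the $\rho$.

Several earlier ideas are used. Azimuthal decompositions of hadronic $\tau$ decays
go back to K\"uhn and Mirkes~\cite{KM}. Lepton bremsstrahlung serves as a reference
amplitude in $\gamma^*\gamma\to\pi\pi$~\cite{DGP}. The sensitivity of
bremsstrahlung to the energy derivative of a phase is known from nuclear
physics~\cite{EYW,FY}, and the isolation of a pion pole from Chew and
Low~\cite{ChewLow}. L\'opez Castro and Toledo S\'anchez proposed to extract
$g_\rho$ from T-even photon distributions in the present decay, within a
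resonance model~\cite{LT}. A helicity asymmetry linear in the magnetic moment of
a resonance is known for the $\Delta(1232)$~\cite{PV}.

Section~\ref{sec.amp} sets up the amplitudes. The T-odd distribution and the
parameter-free asymmetry are derived in Sec.~\ref{sec.todd}, and $A_\xi$ is treated
in Sec.~\ref{sec.axi}. Section~\ref{sec.pheno} discusses the size of the effects,
and Sec.~\ref{sec.sum} concludes. The appendices contain the angular integrals,
the resonance contributions and the evaluation of the squared amplitude.

\section{General amplitudes of the radiative two-pion tau decay}\label{sec.amp}

For $\tau^-(P)\to\pi^-(p_1)\pi^0(p_2)\nu_\tau(q)\gamma(k)$ we define
\begin{equation}
Q=p_1+p_2,\quad \Delta=p_1-p_2,\quad W=Q+k,\quad t=Q^2,\quad u=W^2 ,
\end{equation}
and write $F_t=F_V(t)=|F_V(t)|e^{i\delta(t)}$ and $F_u=F_V(u)$. We work in the
Standard Model, at lowest order in $\alpha$ and in the isospin limit. The most
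general amplitude is~\cite{CEN,CDG}
\begin{align}
\mathcal M=eG_FV_{ud}^*\,\epsilon^{*\mu}\,\bar u(q)\gamma^\nu(1-\gamma_5)
\Big[&-\frac{F_t\,\Delta_\nu}{2P\cdot k}(m_\tau+\slashed P-\slashed k)\gamma_\mu
+V_{\mu\nu}-A_{\mu\nu}\Big]u(P),\label{eq.amp}
\end{align}
with
\begin{align}
V_{\mu\nu}={}&F_u\Big[\frac{p_{1\mu}(\Delta+k)_\nu}{p_1\cdot k}-g_{\mu\nu}\Big]
-\frac{F_u-F_t}{Q\cdot k}\,Q_\mu\Delta_\nu
+\sum_{i=1,2}v_i\,(g_{\mu\nu}\,p_i\cdot k-p_{i\mu}k_\nu)\nonumber\\
&+(p_{1\mu}\,p_2\cdot k-p_{2\mu}\,p_1\cdot k)(v_3\,p_{1\nu}+v_4W_\nu).\label{eq.V}
\end{align}
The axial tensor $A_{\mu\nu}$ is a sum of four structures linear in $k$, with form
factors $a_1,\dots,a_4$. The $v_i$ and $a_i$ depend on $t$, $u$ and
$y=k\cdot(p_2-p_1)$.

For the soft-photon limits we assume that $F_V$ is smooth at the value of $t$
considered, and that the $v_i$ and $a_i$ have bounded first derivatives near
$u=t$, $y=0$. This expresses the absence of soft-photon singularities other than
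the bremsstrahlung poles, on which Low's theorem also rests. Nothing is assumed
about the sizes or phases of these form factors.

One consequence of isospin will be important. The axial current has negative $G$
parity and the pion pair has positive $G$ parity, so only the isoscalar photon
contributes to $A_{\mu\nu}$. The pions then have $I=1$, and
\begin{equation}\label{eq.exch}
A_{\mu\nu}(p_2,p_1)=-A_{\mu\nu}(p_1,p_2).
\end{equation}
The amplitude for radiation from the $\tau$ is proportional to $\Delta$ and has the
same antisymmetry.

We use the rest frame of $W$, with the photon along the third axis. The neutrino
has polar angle $\chi$ and azimuth zero, and the $\pi^-$ has azimuth $\phi$. The
angle between the $\pi^-$ and the photon in the $\pi\pi$ rest frame is $\theta$.
Let
\begin{gather}
x=1-\frac tu,\qquad \mu=\frac{m_\tau}{\sqrt u},\qquad r=\frac{2m_\pi}{\sqrt t},
\qquad \beta=\sqrt{1-r^2},\nonumber\\
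z=\beta\cos\theta,\qquad D=\sqrt{1-x}\,\beta\sin\theta,\qquad
\eta=\frac{D}{1-z},\\
a=\tfrac12(\mu^2-1)(1-\cos\chi),\qquad b=\tfrac12(\mu^2-1)(1+\cos\chi),\qquad
\kappa=\sqrt{ab}.\nonumber
\end{gather}
The photon energy in this frame is $x\sqrt u/2$, and $y=(u-t)z/2$. For a vector $Y$
put $Y^\pm=Y^0\pm Y^3$ and $Y_{R,L}=Y^1\pm iY^2$. In units $u=1$, the components
$(Y^+,Y^-,Y_R)$ of the momenta are
\begin{equation}\label{eq.mom}
k=(x,0,0),\quad q=(b,a,\kappa),\quad P=(1+b,1+a,\kappa),\quad
\Delta=\big((1-x)z,-z,De^{i\phi}\big).
\end{equation}

We choose $\epsilon^*_\lambda=(0,1,-i\lambda,0)/\sqrt2$ with $\lambda=\pm$, so that
$\epsilon_\lambda^*\cdot Q=0$, and set
$H_{\lambda\nu}=(x/\sqrt2)\,\epsilon_\lambda^{*\mu}(V-A)_{\mu\nu}$. Rotations about
the photon axis fix the dependence on $\phi$:
\begin{equation}\label{eq.hel}
H_\lambda^+=h_1^\lambda e^{-i\lambda\phi},\quad
H_\lambda^-=h_2^\lambda e^{-i\lambda\phi},\quad
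H^1_\lambda+i\lambda H^2_\lambda=h_3^\lambda,\quad
H^1_\lambda-i\lambda H^2_\lambda=h_4^\lambda e^{-2i\lambda\phi}.
\end{equation}
Reflection in the hadron plane gives $h_i^\lambda=\cV_i+\lambda\cA_i$, where the two
terms come from the vector and axial currents. The $\cV_i$ and $\cA_i$ do not
depend on $\chi$ or $\phi$, and $\cA_i=O(x^2)$. Inserting
$p_{1,2}\cdot k=x(1\mp z)/4$ and
$\epsilon^*_\lambda\cdot p_1=-De^{-i\lambda\phi}/(2\sqrt2)$ in Eq.~\eqref{eq.V}, we
obtain, again for $u=1$,
\begin{align}
\cV_1&=-F_u(\eta z+xD)+\tfrac14x^2D\big[v_1-v_2-\tfrac14(1-x)(1+z)v_3-\tfrac12v_4\big],
\nonumber\\
\cV_2&=F_u\,\eta z-\tfrac14x^2D\big[\tfrac14(1-z)v_3+\tfrac12v_4\big],\nonumber\\
\cV_3&=-F_u(\eta D+x)+\tfrac14x^2\big[(1-z)v_1+(1+z)v_2-\tfrac14D^2v_3\big],
\label{eq.Vi}\\
\cV_4&=-F_u\,\eta D-\tfrac1{16}x^2D^2v_3 .\nonumber
\end{align}

\section{A triple-product asymmetry fixed by the pion form factor}\label{sec.todd}

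The triple product in the $\tau$ rest frame is (Appendix~\ref{app.kin})
\begin{equation}\label{eq.xi}
\xi=\frac{\vec k\cdot(\vec p_1\times\vec p_2)}{m_\tau^3}
=\frac{x\,\kappa D\sin\phi}{4\mu^4},
\end{equation}
so the T-odd terms are those odd in $\phi$. Define $S$ by
$\frac12\sum|\mathcal M|^2=4e^2G_F^2|V_{ud}|^2uS/x^2$. If each event is counted with
an angular weight $\Theta$, the distribution is
\begin{equation}\label{eq.rate}
\frac{d\Gamma[\Theta]}{dt\,du}
=\frac{\alpha G_F^2|V_{ud}|^2}{256\pi^4m_\tau}\Big(1-\frac{u}{m_\tau^2}\Big)
\frac{\beta u}{x}\av{\Theta S},
\end{equation}
where $\av{\cdots}$ is the uniform average over $\cos\chi$, $\cos\theta$ and $\phi$.
The asymmetry of Ref.~\cite{CDG}, taken at fixed $t$ and $u$, is
$A_\xi=\av{S\,\sgn\,\xi}/\av S$.

The part of $S$ odd in $\phi$ is computed in Appendix~\ref{app.sq}. For any photon
energy and any form factors,
\begin{align}
S_{\rm odd}={}&2\kappa\sin\phi\,\Big\{\frac{\im(F_t^*\Omega)}{1+a}
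-\im\big[(\cV_1-\cV_2)(\cV_3+\cV_4)^*\big]-X\Big\}\nonumber\\
&+2\kappa^2\sin2\phi\,\Big\{\frac{\im(F_t^*\Lambda)}{1+a}
+2\,\im\big(\cV_4\cA_3^*+\cA_4\cV_3^*\big)\Big\}+S_{\rm sym},\label{eq.Sodd}
\end{align}
where
\begin{align}
\Omega&=xz\big[(1+a)\cV_1+b\cV_2\big]+D(b-a+ax)(\cV_3-\cV_4)+xD\,\cV_3,\nonumber\\
\Lambda&=D(\cV_2-\cV_1)+2z(1-x)\cV_4,\label{eq.OLX}\\
X&=\im\big\{[(1+2a)\cV_1+(1+2b)\cV_2](\cA_3-\cA_4)^*
+[(1+2a)\cA_1+(1+2b)\cA_2](\cV_3-\cV_4)^*\big\}.\nonumber
\end{align}
The term $S_{\rm sym}$ collects the square of the axial amplitude and its
interference with the radiation from the $\tau$. By Eq.~\eqref{eq.exch} it is
invariant under $p_1\leftrightarrow p_2$, which acts as $z\to-z$,
$\phi\to\phi+\pi$. All T-odd weights used below change sign under this exchange,
so $S_{\rm sym}$ never contributes.

The combination $\Lambda$ is very simple. In Eq.~\eqref{eq.Vi} the form factor $v_4$
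cancels, and the coefficient of $v_3$ reduces to one proportional to $p_1\cdot k$.
With the units restored,
\begin{equation}\label{eq.Lambda}
\Lambda=xD^2\Big[\frac{1+z}{1-z}\,F_u-\frac{u-t}{4}\,\Phi\Big],\qquad
\Phi\equiv v_1-v_2+(p_1\cdot k)\,v_3 .
\end{equation}
The first term depends on $z$ even for very soft photons. The function $\Phi$
depends on $z$ only through $y=(u-t)z/2$. The two can therefore be separated by
taking the part odd in $z$.

This leads us to sort the events by the sign of
\begin{equation}
\tilde\xi=\xi\,\cos\phi\,\cos\theta\,\cos\chi .
\end{equation}
Let $\tilde\Gamma_\pm$ be the widths for $\pm\tilde\xi>0$, and
$\tilde A=\av{S\,\sgn\,\tilde\xi}/\av S$. The weight factorizes as
$\sgn(\sin2\phi)\,\sgn(\cos\chi)\,\sgn(z)$, and each factor has a task. The first
selects the coefficient of $\sin2\phi$, with a factor $2/\pi$. The second removes
the vector--axial term in Eq.~\eqref{eq.Sodd}, because $\kappa^2$ is even in
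$\cos\chi$. The third makes the weight odd under pion exchange and selects the odd
part of $\Lambda$. The two remaining integrals are elementary
(Appendix~\ref{app.kin}), and Eq.~\eqref{eq.rate} gives the exact relation
\begin{equation}\label{eq.main}
\boxed{\;\frac{d(\tilde\Gamma_+-\tilde\Gamma_-)}{dt\,du}
=\frac{\alpha G_F^2|V_{ud}|^2\,t}{64\pi^5m_\tau}\,
\big[\sigma-\ln(1+\sigma)\big]\,B\;
\im\big[F_V(t)^*\big(F_V(u)-R\big)\big]\;}
\end{equation}
with
\begin{gather}
\sigma=\frac{(m_\tau^2-u)^2}{4m_\tau^2u},\qquad
B=\beta^2+(1-\beta^2)\ln(1-\beta^2),\\
R=\frac{u-t}{8B}\int_0^\beta dz\,(\beta^2-z^2)\big[\Phi(z)-\Phi(-z)\big].
\end{gather}
The four axial form factors and $v_4$ are absent at every photon energy.

To bound the remainder, let $C_n$ be the supremum of $|\partial_y^n\Phi|$ over the
physical range of $y$ at the given $t$ and $u$. Then
$|\Phi(z)-\Phi(-z)|\le C_1(u-t)|z|$. Since
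$B=\sum_{j\ge2}\beta^{2j}/[j(j-1)]\ge\beta^4/2$, we find
\begin{equation}\label{eq.bound}
|R|\le\frac{\beta^4}{32B}\,C_1(u-t)^2\le\frac{C_1}{16}\,(u-t)^2 .
\end{equation}
The main term is of first order in $u-t$:
\begin{equation}
\im(F_t^*F_u)=|F_tF_u|\sin[\delta(u)-\delta(t)]
=(u-t)|F_t|^2\delta'(t)+O\big((u-t)^2\big).
\end{equation}
Hence, wherever $F_V\neq0$ and $\delta'\neq0$, the asymmetry $\tilde A$ is nonzero for
sufficiently soft photons. Its sign and its leading coefficient are independent of
the SD form factors. In the elastic region $\delta$ is the $P$-wave $\pi\pi$ phase
shift~\cite{Watson}, and Eq.~\eqref{eq.main} is a parameter-free prediction.
Elasticity was not used in the derivation. Above the inelastic threshold the same
equation measures the variation of the phase of $F_V$, which is otherwise inferred
from the modulus through dispersion relations~\cite{Phase}.

The remainder is not enhanced by a $\rho$ pole in $t$. An amplitude antisymmetric in
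the pions has an exchange-symmetric interference with the $\tau$ radiation, and so it
cannot contribute to $\tilde A$. Only the $I=2$ part of the pion pair enters $R$.

The theorem extends to any order in the photon energy if $\Phi$ has the required
derivatives. For odd $n$, replace $\sgn(z)$ by the odd Gegenbauer polynomial
$\Theta_n=(1-c^2)^{-1}(-d/dc)^n(1-c^2)^{n+1}$, where $c=\cos\theta$. We integrate by
parts $n$ times and use
\begin{equation}
\partial_z^n\,\frac{1+z}{1-z}=\frac{2\,n!}{(1-z)^{n+1}},\qquad
\partial_z^n\Phi=\Big(\frac{u-t}2\Big)^n\partial_y^n\Phi .
\end{equation}
The weighted width then obeys Eq.~\eqref{eq.main} with $B$ and $R$ replaced by
$B_n$ and $R_n$, where
\begin{equation}\label{eq.alln}
B_n=n!\,\beta^{n+3}\!\int_{-1}^1\!dc\,\Big(\frac{1-c^2}{1-\beta c}\Big)^{n+1}>0,
\qquad
|R_n|\le\frac{C_n}{4\,n!}\Big(\frac{u-t}{2}\Big)^{n+1}.
\end{equation}
In the bound we used that the mean of $(1-\beta c)^{-n-1}$ with an even weight is at
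least one. Suppose that $\Phi$ is analytic and bounded within a distance $d$ of the
physical $y$ interval. Cauchy's estimate then gives $R_n\to0$ for $u-t<2d$, and the
moments determine $\im(F_t^*F_u)$ exactly at finite photon energy. The price of a
larger $n$ is a loss of statistical precision.

\section{The asymmetry $A_\xi$ and the magnetic moment of the $\rho$}\label{sec.axi}

The weight $\sgn\,\xi$ selects the first line of Eq.~\eqref{eq.Sodd}, again with a
factor $2/\pi$. In units $u=1$, put $M=x^2(v_1-v_2)/4$ and $E=x^2(v_1+v_2)/4$. These
are the magnetic and electric dipole amplitudes. From Eq.~\eqref{eq.Vi}, with
$z^2+D^2=\beta^2+O(x)$, we obtain up to terms of order $x^3$
\begin{align}
\im(F_t^*\Omega)&=x\,\im(F_t^*F_u)\big[(b-a)(\eta z^2-D)-\eta\beta^2\big]
+D(b-a)\,\im\big[F_t^*(E-zM)\big],\nonumber\\
-\im\big[(\cV_1-\cV_2)(\cV_3+\cV_4)^*\big]&=2\eta\,\im\big[F_u^*(\beta^2M-zE)\big],
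\label{eq.soft}\\
X&=2(b-a)\,\eta z\,\im\big[F_u(\cA_3-\cA_4)^*\big].\nonumber
\end{align}
The form factor $v_3$ drops out of the second line because, at this order, its
contribution to $(\cV_1-\cV_2,\cV_3+\cV_4)$ is parallel to the bremsstrahlung term.
The last line is odd in $\cos\chi$ and vanishes for any weight even in $\cos\chi$.

Of the eight complex SD form factors, only two real combinations are left. We
define them by
\begin{equation}\label{eq.gE}
g(t)=\frac{1}{2\delta'(t)}\,\im\,\frac{v_1-v_2}{F_V}\bigg|_{k=0},\qquad
\cE(t)=\frac t4\,\im\,\frac{v_1+v_2}{F_V}\bigg|_{k=0}.
\end{equation}
Let $w_\tau=(\mu-1)/(\mu+1)$ and $w_\pi=(1-r)/(1+r)$. The averages listed in
Appendix~\ref{app.kin} turn Eq.~\eqref{eq.soft} into
\begin{equation}\label{eq.N0}
\boxed{\;\av{S\,\sgn\,\xi}=\frac{\pi\beta}{4}(\mu^2-1)\,x^2|F_t|^2
\Big[(1-r)(g-g_0)\,t\delta'-(w_\pi-w_\tau^2)\,\cE\Big]+O(x^3)\;}
\end{equation}
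where
\begin{equation}
g_0=(1-w_\tau)^2+\frac{2r\,w_\tau^2}{\beta^2}
\end{equation}
is purely kinematical. An additional weight $4\cos^2\chi-1$ removes the magnetic term:
\begin{equation}\label{eq.N2}
\av{(4\cos^2\chi-1)\,S\,\sgn\,\xi}=\frac{\pi\beta}{2}w_\tau^3\,x^2|F_t|^2
\Big[(\mu^2+1)\,\cE-\frac{2r(\mu^2+1)+2\beta^2}{1+r}\,t\delta'\Big]+O(x^3).
\end{equation}
Equations~\eqref{eq.main}, \eqref{eq.N2} and \eqref{eq.N0} form a triangular system.
In the soft limit they determine $\delta'$, $\cE$ and $g$, in this order, from the data.

We next identify $g(t)$. The magnetic moment of the unstable $\rho$ is defined by
the residue of the double pole at its complex position $t_\rho$ on the second
sheet~\cite{DEGM}. We denote it by $g_\rho$, in units of the charge divided by twice
the mass. With $F_V\simeq Z/(t_\rho-t)$, the double-pole terms are
(Appendix~\ref{app.ff})
\begin{equation}\label{eq.dp}
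v_1\simeq-v_2\simeq\frac{g_\rho Z}{(t_\rho-t)(t_\rho-u)} .
\end{equation}
Let $f=(v_1-v_2)/F_V$ at $k=0$ and $l=F_V'/F_V$. Write $\bar f(t)=f(t^*)^*$, and
likewise $\bar l$. On the real axis, Eq.~\eqref{eq.gE} reads
\begin{equation}
g=\frac{f-\bar f}{2(l-\bar l\,)} .
\end{equation}
We continue this expression to $t_\rho$ in the lower half-plane, under the usual
assumption that the amplitudes can be continued to the pole. The functions $f$ and
$l$ move to the second sheet, where
\begin{equation}
f=\frac{2g_\rho}{t_\rho-t}+O(1),\qquad l=\frac1{t_\rho-t}+O(1).
\end{equation}
The functions $\bar f$ and $\bar l$ take their values from the physical sheet. They
are regular at $t_\rho$, provided $F_V$ has no zero at $t_\rho^*$ on that sheet. The
poles cancel in the ratio, so $g$ is regular at $t_\rho$ and
\begin{equation}\label{eq.gpole}
g(t_\rho)=g_\rho .
\end{equation}
No expansion in the width is involved. The function $\cE$ is also regular at
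$t_\rho$, since $v_1+v_2$ has no double pole, whereas $t\delta'$ reaches about
$M_\rho/\Gamma_\rho$ at the peak. Thus the magnetic term is the resonantly enhanced
one in Eq.~\eqref{eq.N0}.

Near the peak the strict soft expansion requires $u-t\ll M_\rho\Gamma_\rho$. This
restriction can be exchanged for an expansion in $\varepsilon=\Gamma_\rho/M_\rho$. Let
$t$ and $u$ both lie within $O(M_\rho\Gamma_\rho)$ of $M_\rho^2$, so that
$x=O(\varepsilon)$. In this counting all terms other than the double pole contain at
most one resonant propagator, and $g_\rho$ is real up to $O(\varepsilon)$. Writing
$|F|$ for the common size of $F_t$ and $F_u$, we have
\begin{equation}
M=\tfrac12g_\rho\,x\,(F_u-F_t)+O(\varepsilon^2|F|),\qquad
E,\ x^2v_3,\ \cA_i=O(\varepsilon^2|F|),\qquad x^2v_4=O(\varepsilon|F|).
\end{equation}
Equation~\eqref{eq.soft} now holds with errors $O(\varepsilon^2|F|^2)$. Both
$\im(F_t^*M)$ and $\im(F_u^*M)$ equal $\frac12g_\rho\,x\,\im(F_t^*F_u)$ to this accuracy.
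The same angular averages then give
\begin{equation}\label{eq.res}
\av{S\,\sgn\,\xi}=\frac{\pi\beta}{4}(\mu^2-1)(1-r)\,(g_\rho-g_0)\;x\,\im(F_t^*F_u)
+O(\varepsilon^2|F|^2).
\end{equation}
The displayed term is of order $\varepsilon|F|^2$, and $g_\rho$ is its only SD parameter.

\section{Phenomenological discussions}\label{sec.pheno}

The numbers below are direct evaluations of the closed formulas, with
$m_\tau=1.777$~GeV, $m_\pi=0.1396$~GeV, $M_\rho=0.775$~GeV and
$\Gamma_\rho=0.149$~GeV. No simulation has been performed.

At $t=M_\rho^2$ one has $r=0.360$, $w_\tau=0.393$, $w_\pi=0.470$ and $g_0=0.50$. The
denominator follows from Eq.~\eqref{eq.den}:
\begin{equation}
\av S\simeq28.7\,|F_u|^2+7.9\,|F_t|^2-1.1\,\re(F_t^*F_u).
\end{equation}
The soft limits of the two asymmetries are therefore
\begin{equation}\label{eq.num}
\tilde A=0.0069\,x^2\,t\delta',\qquad
A_\xi=x^2\big[0.056\,(g-0.50)\,t\delta'-0.028\,\cE\big],
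\end{equation}
with $t\delta'\simeq5.2$ for a Breit--Wigner phase.

As an example at finite photon energy, take $t$ and $u$ equal to
$M_\rho^2\mp M_\rho\Gamma_\rho/2$. Then $x=0.175$, and a Breit--Wigner form gives
$\sin[\delta(u)-\delta(t)]=0.8$. At leading order in $\varepsilon$,
\begin{equation}
A_\xi\simeq0.8\%\times(g_\rho-0.50),\qquad \tilde A\simeq0.1\% ,
\end{equation}
with relative corrections of order $\varepsilon\simeq0.2$. This gives
$A_\xi\simeq1.2\%$ for $g_\rho=2$. It gives $1.7\%$ for the central value of
$g_\rho=2.7\pm0.3$, which was obtained from a model fit to
$e^+e^-\to\pi^+\pi^-2\pi^0$~\cite{Rojas}. The amplitude with $v_i=0$ gives $-0.4\%$, so
the magnetic moment controls even the sign. The percent-level size agrees with that
found in Ref.~\cite{CDG}, although the cuts differ.

To estimate the remainder in Eq.~\eqref{eq.main} we use $\omega$ exchange, which is
the leading model-dependent mechanism in meson-dominance studies~\cite{Esparza}.
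Appendix~\ref{app.ff} and the bound~\eqref{eq.bound} give
\begin{equation}\label{eq.Rest}
|R|<0.008\,|F_u|\ \ \text{at }(t,u)=(0.55,0.65)~\text{GeV}^2,\qquad
|R|<0.05\,|F_u|\ \ \text{at }(0.50,0.70)~\text{GeV}^2 .
\end{equation}
This estimate uses a model, while the theorem does not. It indicates that the
numerator of $\tilde A$ is predicted to within a few percent across the $\rho$ peak.
The $\omega$ peak itself is kinematically inaccessible for $u-t<0.59$~GeV$^2$.

Our formulas hold point by point in $t$ and $u$, so they can be integrated over any
region in these variables within their range of validity. The numerators are
infrared finite. The photon energy in the $\tau$ frame is $(u-t)(1+a)/(2m_\tau)$, and
a cut on it restricts $\chi$. In that case one replaces $\sgn(\cos\chi)$ by any weight
supported on the accepted range and orthogonal to $\kappa^2$. Only the factor
$\sigma-\ln(1+\sigma)$ in Eq.~\eqref{eq.main} changes.

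Like $A_\xi$, the new asymmetry requires the $\tau$ momentum to be reconstructed. With
$N$ events the statistical error of either asymmetry is $N^{-1/2}$. A sample of $10^7$
events near the point chosen above would give $g_\rho$ a statistical error of about
$0.04$, and would show $\tilde A$ at about three standard deviations. Backgrounds and
detector effects are not included in these figures.

\section{Summary and conclusions}\label{sec.sum}

We have replaced the model calculation of the T-odd effect in
$\tau^-\to\pi^-\pi^0\gamma\nu_\tau$ by two low-energy theorems. The asymmetry in
$\xi\cos\phi\cos\theta\cos\chi$ is given by Eq.~\eqref{eq.main}. Its numerator is fixed
by the pion form factor, up to a remainder of second order in the photon energy, and
polynomial weights raise this order arbitrarily. A nonzero triple-product
distribution thus follows from the variation of the phase of $F_V$, whatever the SD
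form factors are.

For soft photons, the asymmetry $A_\xi$ of Ref.~\cite{CDG} involves only the two
additional functions $g$ and $\cE$, which can be measured separately. The first equals
$g_\rho$ at the $\rho$ pole, and in the resonance region $A_\xi$ is proportional to
$g_\rho-0.50$ at leading order in the width. The asymmetry integrated over hard photons
remains model dependent. Isospin breaking and photon loops have not been included.

\appendix
\numberwithin{equation}{section}

\section{Phase space and angular averages}\label{app.kin}

Splitting the decay into $P\to Wq$, $W\to Qk$ and $Q\to p_1p_2$ gives
\begin{equation}
d\Phi_4=\frac{dt\,du}{(2\pi)^2(8\pi)^3}\Big(1-\frac u{m_\tau^2}\Big)x\beta\,
\frac{d\cos\chi}{2}\frac{d\cos\theta}{2}\frac{d\phi}{2\pi}.
\end{equation}
With $d\Gamma=\frac12\sum|\mathcal M|^2\,d\Phi_4/(2m_\tau)$ this yields
Eq.~\eqref{eq.rate}. For the determinant of contravariant components one has
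$m_\tau^4\xi=\det[P,k,p_1,p_2]=-\det[W,k,p_1,q]$. In the $W$ frame this equals
$u^2x\kappa D\sin\phi/4$, which is Eq.~\eqref{eq.xi}.

The variable $a$ is uniform on $[0,\mu^2-1]$, and
$\kappa^2/(1+a)=\mu^2-a-\mu^2/(1+a)$. The integrals needed for Eq.~\eqref{eq.main} are
\begin{equation}
\av{\frac{\kappa^2\,\sgn(\cos\chi)}{1+a}}=\frac{\sigma-\ln(1+\sigma)}{1-u/m_\tau^2},
\qquad
\av{\sgn(z)\,(\beta^2-z^2)\frac{1+z}{1-z}}=\frac B\beta .
\end{equation}

For Eqs.~\eqref{eq.N0} and \eqref{eq.N2} we use the Chebyshev polynomials
$U_n(\cos\chi)$, with $U_0=1$ and $U_2=4\cos^2\chi-1$. They satisfy
\begin{equation}
\frac1{1+a}=(1-w_\tau)^2\sum_{n\ge0}w_\tau^nU_n,\qquad
\av{\kappa\,U_nU_m}=\av\kappa\delta_{nm},\qquad \av\kappa=\frac\pi8(\mu^2-1).
\end{equation}
Together with $b-a=\mu^2+1-2(1+a)$, this gives
\begin{equation}
\av{\frac{\kappa\,U_n}{1+a}}=\frac\pi2w_\tau^{n+1},\quad
\av{\frac{\kappa(b-a)}{1+a}}=2w_\tau^2\av\kappa,\quad
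\av{\frac{\kappa(b-a)U_2}{1+a}}=\frac\pi2(\mu^2+1)w_\tau^3 .
\end{equation}
The $\theta$ averages at $x=0$ are
\begin{equation}
\av D=\frac{\pi\beta}4,\quad \av{Dz}=0,\quad \av\eta=\frac{\pi\beta}{2(1+r)},\quad
\av{\eta z}=\av{\eta z^2}=w_\pi\av D,\quad \av{\eta z^2-D}=-r\av\eta .
\end{equation}

At leading order in $x$, Eq.~\eqref{eq.Z} below gives
\begin{equation}
S=\sum_{\lambda}\Big|F_u\eta\,e^{-i\lambda\phi}-\frac{\kappa F_t}{1+a}\Big|^2
\Big\{(a+b)\beta^2+\big[(b-a)z+2\kappa D\cos\phi\big]^2\Big\}.
\end{equation}
With $L=\ln[(1+\beta)/(1-\beta)]$, its average is
\begin{align}
\av S={}&\frac{2\beta^2}{3}(\mu^2-1)(\mu^2+2)\Big[\Big(\frac L\beta-2\Big)|F_u|^2
+\Big(\frac{\mu^2+1}{\mu^2-1}\ln\mu^2-2\Big)|F_t|^2\Big]\label{eq.den}\\
&-8\Big(1-\frac{2\beta^2}3-\frac{r^2L}{2\beta}\Big)
\Big[\frac{(\mu^2+1)^2}{2}-\frac{\mu^2(\mu^2+1)}{\mu^2-1}\ln\mu^2
-\frac{(\mu^2-1)^2}{3}\Big]\re(F_t^*F_u).\nonumber
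\end{align}

\section{Resonance contributions to the form factors}\label{app.ff}

The double-pole residue is the on-shell $\rho\rho\gamma$ vertex~\cite{DEGM,BH},
contracted with $\Delta$ on the decay side and with the spin-one projector on the
production side:
\begin{equation}
V_{\mu\nu}\simeq\frac{-Z}{(t_\rho-t)(t_\rho-u)}
\Big(\delta_\nu^\gamma-\frac{W_\nu W^\gamma}{t_\rho}\Big)
\Big[(W+Q)_\mu\big(\Delta_\gamma+c_Q\,k_\gamma\,k\cdot\Delta\big)
+g_\rho\big(\Delta_\mu k_\gamma-g_{\mu\gamma}\,k\cdot\Delta\big)\Big].
\end{equation}
Here $c_Q$ is the quadrupole coupling. The overall factor is fixed by the charge, that
is, by the term $Q_\mu\Delta_\nu$ in Eq.~\eqref{eq.V}. In the gauge $\epsilon^*\cdot Q=0$
only the $g_\rho$ term survives. Its part along $W_\nu$ contributes to $v_4$, and the
rest gives Eq.~\eqref{eq.dp}. There is no double pole in $v_3$. As a check, the
amplitude for $g_\rho=2$ used in Ref.~\cite{Esparza} has
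$v_1=-v_2=(F_u-F_t)/(Q\cdot k)$, for which Eq.~\eqref{eq.gE} gives $g(t)=2$ and $\cE=0$.

For $\omega$ exchange put $s=(p_2+k)^2=m_\pi^2+Q\cdot k+y$. Contracting the two
Levi-Civita tensors of the $W\omega\pi$ and $\omega\pi\gamma$ vertices gives
\begin{equation}
(v_1,v_2,v_3,v_4)=\frac{c_\omega}{M_\omega^2-s}\,
\big(s,\,-p_1\cdot p_2-p_1\cdot k,\,-1,\,1\big),
\end{equation}
and therefore
\begin{equation}
\Phi=c_\omega\frac{s+p_1\cdot p_2}{M_\omega^2-s},\qquad
\partial_y\Phi=c_\omega\frac{M_\omega^2+p_1\cdot p_2}{(M_\omega^2-s)^2}.
\end{equation}
In terms of the $\omega\pi$ transition form factor,
$|c_\omega|=|f_{\omega\pi}(0)f_{\omega\pi}(u)|$. Vector-meson dominance and the
$\omega\to\pi^0\gamma$ width give $|c_\omega|\simeq5.4~{\rm GeV}^{-2}|F_u|$. The largest
value of $s$ is $m_\pi^2+(u-t)(1+\beta)/2$. At the two points in Eq.~\eqref{eq.Rest} we
find $C_1/|F_u|\simeq19$ and $28~{\rm GeV}^{-4}$, while $\beta^4/(32B)\simeq0.040$ at both.

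\section{Evaluation of the squared amplitude}\label{app.sq}

We set $u=1$ and use the chiral representation. The left-handed neutrino spinor is
$(\sqrt a,-\sqrt b)^T$, and the left-handed components $u_L$ of the $\tau$ spinors obey
\begin{equation}
\sum_{\rm spins}u_Lu_L^\dagger=\Pi=\begin{pmatrix}1+a&-\kappa\\-\kappa&1+b\end{pmatrix}.
\end{equation}
For any vector $Y$ we have $\bar u(q)\slashed Y(1-\gamma_5)u(P)=2\,j(Y)\,u_L$, with the
row vector
\begin{equation}
j(Y)=\big(\sqrt a\,Y^+-\sqrt b\,Y_R,\ \sqrt a\,Y_L-\sqrt b\,Y^-\big).
\end{equation}
The Dirac equation reduces $(m_\tau+\slashed P-\slashed k)\slashed\epsilon^*$ to
$2P\cdot\epsilon^*-\slashed k\slashed\epsilon^*$. Here $P\cdot\epsilon^*=-\kappa/\sqrt2$
and $2P\cdot k=x(1+a)$. On $u_L$, the matrix $\slashed k\slashed\epsilon^*_\lambda$ has
only a lower-left entry, equal to $\sqrt2\,x_\lambda$, where $x_+=x$ and $x_-=0$. Hence
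\begin{equation}\label{eq.Z}
S=\sum_\lambda\big[j(H_\lambda)+\ell_\lambda\big]\Pi\big[j(H_\lambda)+\ell_\lambda\big]^\dagger,
\qquad
\ell_\lambda=\frac{F_t}{1+a}\Big[\kappa\,j(\Delta)+x_\lambda\big(j_2(\Delta),0\big)\Big].
\end{equation}
From Eqs.~\eqref{eq.mom} and \eqref{eq.hel}, omitting the label $\lambda$ on $h_i$,
\begin{align}
j(\Delta)&=\big(\sqrt a(1-x)z-\sqrt bDe^{i\phi},\ \sqrt aDe^{-i\phi}+\sqrt b\,z\big),\nonumber\\
j(H_+)&=\big(\sqrt a\,h_1e^{-i\phi}-\sqrt b\,h_3,\ \sqrt a\,h_4e^{-2i\phi}-\sqrt b\,h_2e^{-i\phi}\big),\\
j(H_-)&=\big(\sqrt a\,h_1e^{i\phi}-\sqrt b\,h_4e^{2i\phi},\ \sqrt a\,h_3-\sqrt b\,h_2e^{i\phi}\big).\nonumber
\end{align}
The term $\ell\Pi\ell^\dagger$ is even in $\phi$. With $s_n=\sin n\phi$, the odd parts of
$j(H_\lambda)\Pi j(H_\lambda)^\dagger$ are
\begin{align}
\lambda=+:\ &-2\kappa s_1\im\big[(1+a)h_1h_3^*+(1+b)h_4h_2^*+ah_4h_1^*+bh_2h_3^*\big]
+2\kappa^2s_2\,\im(h_4h_3^*),\nonumber\\
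\lambda=-:\ &+2\kappa s_1\im\big[ah_1h_3^*+bh_4h_2^*+(1+a)h_4h_1^*+(1+b)h_2h_3^*\big]
-2\kappa^2s_2\,\im(h_4h_3^*).
\end{align}
Substituting $h_i=\cV_i\pm\cA_i$ and adding gives the terms of Eq.~\eqref{eq.Sodd} without
the denominator $1+a$. It also gives a term quadratic in the $\cA_i$, which belongs to
$S_{\rm sym}$.

For the interference, put $K=(1+a)(1-x)-b$ and $K'=1+b-a(1-x)$. Then
\begin{align}
(\ell_\lambda\Pi)_1&=\frac{F_t}{1+a}\Big\{\sqrt b\,z\big[aK+(1+a)x_\lambda\big]
-\sqrt aD\big[b(1+a)e^{i\phi}+\big(ab-(1+a)x_\lambda\big)e^{-i\phi}\big]\Big\},\nonumber\\
(\ell_\lambda\Pi)_2&=\frac{\kappa F_t}{1+a}\Big\{\sqrt b\,z\,(K'-x_\lambda)
+\sqrt aD\big[(1+b-x_\lambda)e^{-i\phi}+be^{i\phi}\big]\Big\}.
\end{align}
The odd part of $2\,\re[j(H_\lambda)\Pi\ell_\lambda^\dagger]$ is $2\kappa I_\lambda/(1+a)$.
With $Y_i=\im(F_t^*h_i^\lambda)$,
\begin{align}
I_+={}&Y_1\big[z\big(aK+(1+a)x\big)s_1-\kappa(1+a)Ds_2\big]
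-Y_2\big[bz(K'-x)s_1+\kappa bDs_2\big]\nonumber\\
&+Y_3D\big[b+(1+a)x\big]s_1
+Y_4\big[aD(1+b-x)s_1+\kappa z(K'-x)s_2+\kappa^2Ds_3\big],\nonumber\\
I_-={}&-Y_1\big[zaKs_1-\kappa aDs_2\big]+Y_2\big[bzK's_1+\kappa(1+b)Ds_2\big]\nonumber\\
&-Y_3\,aDs_1-Y_4\big[b(1+a)Ds_1-\kappa zKs_2+\kappa^2Ds_3\big].
\end{align}
The axial parts belong to $S_{\rm sym}$. For the vector parts the $Y_i$ are the same for
both helicities, and $K+K'-x=2(1-x)$. The sum is then
\begin{equation}
I_++I_-=s_1\,\im(F_t^*\Omega)+\kappa s_2\,\im(F_t^*\Lambda),
\end{equation}
which completes the derivation of Eq.~\eqref{eq.Sodd}.

We have compared the result, at arbitrary $x$, with the covariant coefficients
$\tilde C_{f_tf_u}$, $\tilde C_{f_tv_1}$ and $\tilde C_{v_1v_2}$ in Appendix~C of
Ref.~\cite{CDG}. Their kinematical dependence agrees exactly. All three printed
expressions are $-2$ times ours, as would result from a spin sum in place of the average
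and the opposite convention for the Levi-Civita tensor. The sign used here is fixed by
Eq.~\eqref{eq.xi} and the explicit spinors above.

\end{document}
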